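# A short proof of the Hu–Yan theorem on the Painlevé test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Hu and Yan says that a system of differential equations passes the Painlevé test exactly when a triangular change of variables removes its movable poles. We give a short, self-contained proof. The test determines the orders of the forms $dt\wedge du_1\wedge\dots\wedge du_i$ at the pole. These orders do not depend on coordinates, and they tell us where to cut each Laurent series.

The complete proof is in Sections 2 and 3. Sections 4 and 5 give an extension and the Hamiltonian version.

## 1. Statement and background

### The theorem

Consider
$$u'=f(t,u),\qquad u=(u_1,\dots,u_n),\tag{1}$$
with $f$ holomorphic in $t$ and polynomial in $u$. Put $x=t-t_0$. A *Laurent family with $\nu$ parameters* is a formal solution
$$u_i=\sum_{j\ge0}c_{ij}(t_0,r)\,x^{j-k_i},\qquad r=(r_2,\dots,r_\nu),\quad k_i\in\mathbb Z,\tag{2}$$
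whose coefficients are holomorphic on a connected open set $U\subset\mathbb C^\nu$. Some $c_{i0}$ may vanish.

Following [HY, §2], the families produced by the Painlevé test, called *balances*, are required to have two properties.

- There are integers $-1=\lambda_1<\lambda_2\le\dots\le\lambda_\nu$, the *resonances*, such that $c_{ij}$ is independent of $r_l$ when $j<\lambda_l$.
- The $n\times\nu$ *resonance matrix* $R$ has rank $\nu$, where
$$R_{i1}=-k_ic_{i0},\qquad R_{il}=\partial c_{i,\lambda_l}/\partial r_l\quad(l\ge2).$$

A balance is *principal*, and the test is passed, if $\nu=n$.

A *triangular change of variables* has the form
$$u_1=\tau^{-k},\qquad u_i=a_i+b_i\rho_i\quad(2\le i\le n),$$
with $k$ a nonzero integer. Here $a_i,b_i$ are functions of $(t,\tau,\rho_2,\dots,\rho_{i-1})$ near a point of $\{\tau=0\}$. They are holomorphic apart from a possible pole along $\tau=0$, and $b_i\ne0$ for $\tau\ne0$. The change *resolves* the family near $s\in U$ if:

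1. the transformed system is holomorphic, including at $\tau=0$;
2. for parameters near $s$, the series (2) become power series solutions with $\tau(t_0)=0\ne\tau'(t_0)$, whose initial data $(t_0,\rho(t_0))$ depend holomorphically on the parameters and fill an open subset of $\mathbb C^n$.

**Theorem A (Hu–Yan).** *Let (2) be a balance and let $s$ be any point of $U$. The balance is principal if and only if, after renumbering the $u_i$, a triangular change resolves it near $s$. In that case the series converge, and the change can be taken to be*
$$u_1=\tau^{-k_1},\qquad u_i=\sum_{0\le j<\lambda_i}a_{ij}(t,\rho_2,\dots,\rho_{i-1})\,\tau^{j-k_i}+\rho_i\,\tau^{\lambda_i-k_i}.\tag{3}$$

As in [HY], the result is local. Zero resonances and repeated resonances are allowed.

### Previous results

Such changes of variables go back to Painlevé's work on his equations. Adler and van Moerbeke [AM] used Laurent families to complete the phase spaces of algebraically integrable systems. Ercolani and Siggia [ES] proposed a Hamilton–Jacobi construction and carried it out in examples. Hu and Yan [HY] obtained the general theorem and its Hamiltonian version. Chiba [C] later treated systems with a quasi-homogeneous principal part, using weighted projective spaces and normal forms.

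The simplest proof I know in full generality is that of [HY]. I could not search the literature, and the other references are from memory. No result from these works is assumed below.

### What is new

The proof in [HY] carries the whole balance through every change of coordinates. It first inverts the series for $\tau$. For each block of resonances it then inverts further series, substitutes them into the remaining unknowns, derives coefficient recursions, and computes a new resonance matrix. A last modification turns the block triangular change into a triangular one.

The new idea is to use instead the forms
$$\Omega_i=dt\wedge du_1\wedge\dots\wedge du_i .$$
Their orders are read off once from the original resonance matrix and remain valid in every coordinate system. This eliminates the coefficient recursions, the updated resonance matrices, the blocks and the last modification. It also proves more: at generic parameter values, no resonance hypothesis is needed (Theorem A′).

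I keep three ideas from [HY]: setting $u_1=\tau^{-k}$, taking tails of series as new variables, and deducing regularity of the new system from its formal solutions.

## 2. Formal coordinates

Take $\nu=n$ and fix $s\in U$. Let $A$ be the ring of formal power series in $x$ whose coefficients are holomorphic in $(t_0,r)$ on some common neighbourhood of $s$. Thus $t=t_0+x\in A$ and $u_i\in A[x^{-1}]$, and the prime denotes $\partial/\partial x$.

For $F\in A$ write $\bar F=F|_{x=0}$. Then $F$ is a unit exactly when $\bar F(s)\ne0$. We substitute elements of $A$ into holomorphic functions by Taylor expansion in $x$. The usual rules of calculus hold, since each coefficient of an identity can be checked on truncated series.

We use differential forms in $dx,dt_0,dr_2,\dots,dr_n$ with coefficients in $A[x^{-1}]$. A form is *regular* if its coefficients lie in $A$. A form $\Omega$ has *exact order $e$* if $x^{-e}\Omega$ is regular and does not vanish at the point $x=0$, $(t_0,r)=s$. Nonvanishing means that some coefficient is a unit.

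A *chart* is a tuple $(t,\tau,y_2,\dots,y_n)$ in $A$ such that $\tau$ is $x$ times a unit and $(t_0,\bar y)$ are local coordinates at $s$.

**Lemma.** *In a chart, every $F\in A[x^{-1}]$ has a unique formal Laurent expansion $F=\sum_j h_j(t,y)\tau^j$ with holomorphic coefficients. We have $F\in x^mA$ exactly when $h_j=0$ for all $j<m$. The forms $dt,d\tau,dy_2,\dots,dy_n$ are an $A$-basis of the regular $1$-forms.*

*Proof.* Write $\tau=\alpha(t_0,r)x+O(x^2)$, so that $\alpha(s)\neq0$. Then
$$h(t,y)\tau^j=h(t_0,\bar y)\,\alpha^jx^j+O(x^{j+1}).$$
Since $(t_0,\bar y)$ are coordinates, exactly one $h$ matches the lowest term of $F$. Subtract and repeat, always on the same neighbourhood of $s$. This proves the first two claims.

At $x=0$ we have $d\tau=\alpha\,dx$, while $dt,dy$ reduce modulo $dx$ to $dt_0,d\bar y$. So the determinant of these forms is a unit. ∎

By the chain rule, the coefficients of $dF$ in this basis are the termwise partial derivatives of its expansion. By the Lemma, **regularity and exact order can be read in any chart, with $\tau$ in place of $x$.**

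## 3. Proof of Theorem A

**Proposition.** *Let (2) be a Laurent family with $n$ parameters. Suppose that $x^ku_1$ is a unit for some $k\ne0$, and that each $\Omega_i$ has an exact order $e_i$. Put $m_i=e_i-e_{i-1}$ for $i\ge2$. Then near $s$ the family converges and is resolved by a change*
$$u_1=\tau^{-k},\qquad u_i=a_i(t,\tau,\rho_2,\dots,\rho_{i-1})+\tau^{m_i}\rho_i,\tag{4}$$
*where $a_i$ is a Laurent polynomial in $\tau$ with exponents less than $m_i$. Moreover, $(t,\tau,\rho)$ is a chart.*

*Proof.* **The change.** Put $\tau=x\,(x^ku_1)^{-1/k}$, for any choice of the root. Then $u_1=\tau^{-k}$, $e_1=-k-1$, and $(t,\tau,r_2,\dots,r_n)$ is a chart.

Let $i\geq2$. Suppose we have a chart $(t,\tau,\rho_2,\dots,\rho_{i-1},y_i,\dots,y_n)$ in which (4) holds for $u_1,\dots,u_{i-1}$. By triangularity,
$$\Omega_{i-1}=-k\,\tau^{e_{i-1}}\,dt\wedge d\tau\wedge d\rho_2\wedge\dots\wedge d\rho_{i-1},
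\qquad
\Omega_i=\Omega_{i-1}\wedge\sum_{l\ge i}\frac{\partial u_i}{\partial y_l}\,dy_l.\tag{5}$$
Since $\Omega_i$ has exact order $e_i$, all the series $\tau^{-m_i}\partial u_i/\partial y_l$ with $l\ge i$ lie in $A$, and one is a unit. Renumber the $y_l$ so that this happens for $l=i$.

Cut the expansion of $u_i$ at the exponent $m_i$:
$$u_i=a_i+\tau^{m_i}\rho_i,$$
where $a_i$ collects the finitely many lower terms and $\rho_i\in A$. The preceding paragraph says that $a_i$ is independent of $y_i,\dots,y_n$ and that $\partial\rho_i/\partial y_i$ is a unit. So (4) holds for $u_i$, and replacing $y_i$ by $\rho_i$ gives a chart. This completes the induction.

Each $a_i$ is a finite sum with holomorphic coefficients. Hence (4) is an actual triangular change $u=\Phi(t,z)$, where $z=(\tau,\rho)$.

**The new system.** It is $z'=g(t,z)$, with
$$g=\Phi_z^{-1}\bigl(f(t,\Phi)-\Phi_t\bigr).$$
Since $\det\Phi_z=-k\tau^{e_n}$, the function $g$ has at worst a pole along $\tau=0$. By the chain rule, our series $z\in A^n$ solves this system. So the Laurent expansion of $g$ in $\tau$ is the expansion of $z'\in A^n$ in the chart $(t,z)$. By the Lemma it has no negative powers, so $g$ is holomorphic. This is condition 1. Condition 2 holds because $(t,z)$ is a chart.

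Finally, a formal power series solution of a holomorphic system is determined by its initial value, and converges by Cauchy's theorem. So $z$ converges, and hence so does $u=\Phi(t,z)$ for small $x\neq0$. ∎

*Proof of Theorem A.* Let the balance be principal. Order the $u_i$ so that all leading principal minors of $R(s)$ are nonzero. This is possible for any invertible matrix: expand the determinant along the last column and use induction. In particular $k_1c_{10}(s)\ne0$, so $k_1\ne0$ and $x^{k_1}u_1$ is a unit.

Write $r_1=x$. Differentiating (2) and using $dt_0=dt-dx$ gives
$$du_i\equiv\sum_{l=1}^n x^{\lambda_l-k_i}\bigl(R_{il}+O(x)\bigr)\,dr_l\pmod{dt}.\tag{6}$$
So for $l_1<\dots<l_i$, the coefficient of $dt\wedge dr_{l_1}\wedge\dots\wedge dr_{l_i}$ in $\Omega_i$ is
$$x^{\lambda_{l_1}+\dots+\lambda_{l_i}-k_1-\dots-k_i}\,\bigl(\text{the corresponding minor of }R+O(x)\bigr).$$
The resonances are nondecreasing, so the exponent is minimized by $(l_1,\dots,l_i)=(1,\dots,i)$. That minor is nonzero at $s$. Hence $\Omega_i$ has exact order
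$$e_i=\sum_{j\le i}(\lambda_j-k_j).$$
The Proposition now applies, with $m_i=\lambda_i-k_i$. Since $u_i\in x^{-k_i}A$, its expansion (4) has no exponent below $-k_i$, which gives (3).

Conversely, suppose a balance is resolved. Its initial data depend holomorphically on $\nu$ parameters and fill an open subset of $\mathbb C^n$, so $\nu\ge n$. Also $\nu=\operatorname{rank}R\le n$. Hence the balance is principal. ∎

## 4. Complements

### The theorem without resonances

The introduction of [HY] describes passing the test more broadly, as having Laurent solutions with $n$ free parameters. The equivalence also holds in that sense, with a converse that assumes no family in advance.

Call the $n$ parameters of a family *independent* if $\Omega_n\ne0$. Equivalently, $\det\partial u/\partial(t_0,r)$, taken at fixed $t$, is not the zero series.

**Theorem A′.** *The following are equivalent.*

*(a) System (1) has a Laurent family with a pole and $n$ independent parameters.*

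*(b) After renumbering the $u_i$, a triangular change with $k>0$ makes the system holomorphic near a point where $\tau=0$ and $\tau'\ne0$.*

*Every family as in (a) converges and is resolved near each point outside a proper analytic subset of $U$.*

*Proof.* Assume (a), and renumber so that $u_1$ has a pole. Since $\Omega_n\ne0$, every $\Omega_i$ is nonzero. Outside a proper analytic subset of $U$, none of the leading coefficients in $x$ of $u_1,\Omega_1,\dots,\Omega_n$ vanishes. The Proposition applies at every such point. This gives (b) and the last assertion.

Assume (b). By Cauchy's theorem with parameters, solve the new system with $\tau(t_0)=0$ and $\rho(t_0)=r$. Then $(t,\tau,\rho)$ is a chart. Substitution into the change gives a Laurent family in which $u_1$ has a pole and
$$\Omega_n=-k\,\tau^{-k-1}b_2\cdots b_n\;dt\wedge d\tau\wedge d\rho_2\wedge\dots\wedge d\rho_n\ne0.\qquad∎$$

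This covers strictly more systems. The change $u_1=\tau^{-1}$, $u_2=\tau^{-1}+\rho$ turns
$$u_1'=u_2'=u_1^2(u_1-u_2)$$
into $\tau'=\rho$, $\rho'=0$. The solutions with a pole are $u_1=1/(cx)$, $u_2=1/(cx)+c$, with $c\ne0$.

No parametrization makes these a principal balance. Indeed, we must have $k_1,k_2\ge1$. A nonzero first column of $R$ forces some $k_i=1$. A nonzero second column forces $c$ to depend on $r_2$, so $\lambda_2=0$. Each row of $R$ is then either zero or $(-c^{-1},\partial_{r_2}c^{-1})$, so $R$ is singular.

Thus (b) alone does not yield a principal balance with a pole. The converse in [HY], which is stated there without a separate proof, needs a reading such as that of Theorem A or Theorem A′.

### Two further features of the change

The construction also recovers two details from the proof in [HY].

First, *$a_{ij}$ in (3) is independent of $\rho_l$ when $j<\lambda_l$.* By (6), the form $\Omega_{l-1}\wedge du_i$ is $x^{e_{l-1}+\lambda_l-k_i}$ times a regular form. In the final chart one of its coefficients is $-k_1\tau^{e_{l-1}}\partial u_i/\partial\rho_l$. Hence $\partial u_i/\partial\rho_l\in\tau^{\lambda_l-k_i}A$.

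Second, *if $r$ ranges over $\mathbb C^{n-1}$ and $R$ depends only on $t_0$, then one change works for all $r$, and $\rho(t_0)$ takes all values.* Let $\Delta_i$ be the leading principal minors of $R$. At stage $i$, with $y_l=r_l$, wedge (5) with $dr_{i+1}\wedge\dots\wedge dr_n$ and use (6). This gives
$$\overline{\partial\rho_i/\partial y_i}=c_{10}^{\,m_i/k_1}\,\Delta_i/\Delta_{i-1},$$
a nonvanishing function of $t_0$ alone. So no renumbering is needed, and each replacement of $\bar y_i$ by $\bar\rho_i$ is an automorphism of $\mathbb C^{n-1}$. Only $t_0$ has to be localized.

## 5. The Hamiltonian version

Let $n=2N$, and let (1) be $q'=H_p$, $p'=-H_q$, with $H$ holomorphic in $t$ and polynomial in $q,p$. List the unknowns as
$$u=(q_1,\dots,q_N,p_N,\dots,p_1).$$
Put $i^*=n+1-i$ and $\sigma=\sum dq_i\wedge dp_i$. A principal balance is *Hamiltonian principal* [HY, §3] if:

- the columns $v_i$ of $R$ form a symplectic basis, with $v_i$ conjugate to $v_{i^*}$;
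- all the sums $k_i+k_{i^*}$ and $\lambda_i+\lambda_{i^*}$ equal the same integer.

**Theorem B (Hu–Yan).** *Let a Hamiltonian principal balance and $s\in U$ be given. After permuting the pairs $(q_i,p_i)$ and replacing some by $(p_i,-q_i)$, the balance is resolved near $s$ by a canonical triangular change. The new Hamiltonian is the function $H_+$ obtained by substituting the change into $H$ and dropping the negative powers of $\tau$. If $H$ is autonomous, there are no negative powers.*

The ordering and the idea of discarding polar terms come from [HY]. Using the classical Poincaré–Cartan form [A] gives canonicity and the new Hamiltonian in one step.

*Proof.* **Ordering.** Work at $s$, and let $V_j=\langle v_1,\dots,v_j\rangle$. Then $V_j^\perp=V_{n-j}$ with respect to $\sigma$.

Choose a maximal set $I$ such that the $q_i$, $i\in I$, are independent on $V_N$. Suppose $v\in V_N$ has $q_i(v)=0$ for $i\in I$ and $p_i(v)=0$ for $i\notin I$. By maximality all $q_i(v)$ vanish, so
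$$0=\sigma(w,v)=\sum_{i\in I}q_i(w)p_i(v)\qquad\text{for all }w\in V_N.$$
Hence $v=0$. After swapping the pairs outside $I$, the $q_i$ are therefore coordinates on $V_N$. Permuting the pairs then makes the first $N$ leading principal minors of $R(s)$ nonzero.

The $j$-th such minor is nonzero exactly when $V_j$ is complementary to $W_j=\{u_1=\dots=u_j=0\}$. Since also $W_j^\perp=W_{n-j}$, the condition for $j$ implies the condition for $n-j$. So all leading principal minors are nonzero, and Section 3 gives (3) in this order.

**The invariant form.** Name the new variables
$$Q_1=\tau,\quad P_1=-k_1\rho_n,\qquad Q_i=\rho_i,\quad P_i=\rho_{i^*}\quad(2\le i\le N).$$
Call a form *polar* if its coefficients in this chart contain only negative powers of $\tau$. With $m_i=\lambda_i-k_i$, formula (3) gives
$$du_1=-k_1\tau^{m_1}d\tau,\qquad du_i=\tau^{m_i}(d\rho_i+\text{polar})\quad(i\geq2).$$
Since $m_i+m_{i^*}=0$, it follows that
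$$\Theta:=\sum dq_i\wedge dp_i+dH\wedge dt=\sum dQ_i\wedge dP_i+dH_+\wedge dt+\text{polar}.\tag{7}$$

In the original coordinates $(x,t_0,r)$, Hamilton's equations say $\iota_{\partial_x}\Theta=0$. Also $d\Theta=0$. By Cartan's formula, the coefficients of $\Theta$ in those coordinates are independent of $x$. So $\Theta$ is regular, and the polar term in (7) vanishes. By uniqueness of expansions, (7) without that term is an identity of meromorphic forms in $(t,Q,P)$.

Restricting it to constant $t$ shows that the change is canonical. Contracting it with the vector field of the system gives
$$Q'=\partial H_+/\partial P,\qquad P'=-\partial H_+/\partial Q.$$

If $H$ is autonomous, then $H(u)'=0$. So $H(u)\in A$, and by the Lemma its expansion has no negative powers. If also the $c_{ij}$ are independent of $t_0$, as is assumed in [HY] for autonomous systems, then no step of the construction involves $t$, so the change is autonomous too. ∎
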